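\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Surf}{\mathcal{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\title{Right Triangles and Discrete Riemann Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A conformal map between right triangles, continued by reflection, sweeps
out a Riemann surface in $\C^{2}$. Fixing one coordinate leaves a planar
point set. Elser showed that these sets are discrete for exactly seven
nontrivial surfaces, and tabulated the symmetry, lattice, genus, density
and periodicity of each. We give a short proof of the whole theorem that
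can be checked by hand. One differential invariant controls both
discreteness and the full isometry group, and the seven surfaces
correspond to the seven monic integer quadratics with two distinct roots
in $(-2,2)$. Three point groups in the original table are corrected.
\end{abstract}

\section{Introduction}

A periodic surface in four dimensions can meet a plane in a point set that
has long range order but no period. This is the usual description of a
planar quasicrystal, and the surface is usually a union of disconnected
flat pieces. Following work of Kalugin and Katz on continuous surfaces,
Elser \cite{Elser} proposed using a holomorphic curve in $\C^{2}$, so that
the points move analytically with the cutting plane. His curves are the
analytic continuations of conformal maps between triangles. His main
theorem treats right triangles, with right angle sent to right angle: just
seven of these surfaces have discrete sections, three of them periodic and
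four quasiperiodic.

The proof in \cite{Elser}, the only earlier one we know, narrows down the
angles in stages. They are shown to be rational multiples of $\pi$; their
denominator is bounded by a theorem of Senechal and Hiller; further cases
are removed by a rank estimate for cyclotomic lattices; and the last six
candidates are decided by lattice reduction on a computer. To identify the
full isometry group, on which the tabulated properties depend, Elser
develops a theory of the curves fixed by reflections and examines the ways
in which one of them could cross a triangle.

Two observations replace these steps. First, if $f$ is the conformal map,
then $(f'/f'')'$ takes the triangle bijectively onto a half plane. Since
this expression is unchanged by affine substitutions in either variable,
no nontrivial isometry can move one piece of the graph of $f$ onto
another. This determines the isometry group, and also shows that a surface
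with discrete sections has a discrete group of translations. Second, the
rotation about an acute vertex has four distinct eigenvalues. Integrality
of its characteristic polynomial is therefore both necessary and
sufficient for discreteness. One quadratic inequality then gives the seven
surfaces, with no candidates left to eliminate.

The setting, the generators of the group, the description of its
translations, the use of small translations, and the Euler count for the
genus all come from \cite{Elser}. So does the plan of lifting paths and
averaging to obtain the density, whose formula is credited there to
Kalugin; we shorten that argument by counting tiles, which avoids all
estimates of derivatives and of neighborhoods of branch points. The
invariant $(f'/f'')'=1-f'f'''/f''^{2}$ is classical, as are the
crystallographic restriction by characteristic polynomials and the
unfolding of a triangle by reflections. For unfoldings of rational right
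triangles as explicit algebraic curves, see Duryev and Monin \cite{DM}.
We assume no result of either paper, only textbook facts about lattices,
conformal maps \cite{Ahlfors} and Riemann surfaces \cite{Forster}.

\section{The surface generated by two right triangles}

\subsection{Graphs and reflections}

Write $\C^{2}=X\times Y$. As in \cite{Elser}, the \emph{linear
transformations} are the maps
\begin{equation}\label{linear}
(x,y)\mapsto(ax+b,\,cy+d),\qquad
(x,y)\mapsto(a\bar x+b,\,c\bar y+d),
\end{equation}
with $ac\neq0$. They do not interchange $X$ and $Y$. Those of the first
kind are \emph{proper}, and those with $|a|=|c|=1$ are \emph{isometries}.

Let $P\subset X$ and $Q\subset Y$ be open right triangles and let
$f\colon P\to Q$ be the conformal map taking vertices to vertices and
right angle to right angle. We exclude throughout the trivial case where
corresponding angles agree and $f$ is affine. At one of the acute
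vertices the angle of $P$ is then smaller than that of $Q$. After a
linear transformation, vertices $1,2,3$ of the graph
$T=\{(x,f(x))\colon x\in P\}$ are
\begin{equation}\label{vertices}
(0,0),\quad(\cos\alpha,\cos\beta),\quad(e^{i\alpha},e^{i\beta}),
\qquad 0<\alpha<\beta<\pi/2.
\end{equation}

\begin{defn}
Let $\F$ be the Riemann surface of the complete analytic continuation of
$f$, including the algebraic branch points where $x$ and $y$ are finite.
Its image under the coordinate map
$(\pi_{X},\pi_{Y})\colon\F\to X\times Y$ is written $\Surf=[P|Q]$. The
\emph{section} at $x$ is $\A(x)=\{y\colon(x,y)\in\Surf\}$, and $\Surf$ is
\emph{discrete} if all its sections are discrete.
\end{defn}

\begin{notation}
Put $w=(2\cos\alpha,2\cos\beta)$ and
\[
\sigma(x,y)=(\bar x,\bar y),\qquad
r(x,y)=(e^{2i\alpha}x,e^{2i\beta}y),\qquad
\iota(x,y)=w-(x,y).
\]
\end{notation}

Reflecting $X$ and $Y$ simultaneously in the edges $12$, $13$, $23$ gives
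the isometries $\sigma$, $r\sigma$, $\iota\sigma$. The group $G$ they
generate preserves $\Surf$, by the Schwarz reflection principle. Its
proper subgroup is $G^{+}=\langle r,\iota\rangle$. We call the graphs
$gT$, $g\in G$, \emph{tiles}. Let $\Lambda$ be the group of translations
in $G$, regarded as vectors. The \emph{point group} $G/\Lambda$ is the
group of linear parts of elements of $G$; it preserves $\Lambda$.

By a \emph{lattice} we mean the integer span of a real basis of
$X\times Y$. A surface is \emph{crystallographic} if the translations
preserving it form a lattice.

\subsection{A differential invariant}

\begin{lem}\label{rigid}
If $h$ is an isometry and $hT\cap T$ is uncountable, then $h=1$.
\end{lem}
\begin{proof}
The Schwarz--Christoffel formula parametrizes $T$ by a variable $z$ in
the upper half plane, with
\[
dx=C_{X}\,z^{\alpha/\pi-1}(1-z)^{-1/2}\,dz,\qquad
dy=C_{Y}\,z^{\beta/\pi-1}(1-z)^{-1/2}\,dz
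\]
for positive constants $C_{X},C_{Y}$. Thus
$f'=(C_{Y}/C_{X})z^{(\beta-\alpha)/\pi}$, primes denoting derivatives in
$x$, and
\[
\frac{f'}{f''}=\frac{\pi C_{X}}{\beta-\alpha}\,
z^{\alpha/\pi}(1-z)^{-1/2},\qquad
J:=\left(\frac{f'}{f''}\right)'
=\frac{1}{\beta-\alpha}\left(\alpha+\frac{\pi z}{2(1-z)}\right).
\]
The last expression is a M\"obius automorphism of the upper half plane.
So $J$, as a function of $x\in P$, is injective and has positive
imaginary part.

Write $h$ in the form \eqref{linear}. If $h$ is proper, then
$f(ax+b)=cf(x)+d$ at uncountably many points of the convex open set where
both sides are defined, hence on all of it. Differentiation gives
$J(ax+b)=J(x)$. Therefore $ax+b=x$ and $cf(x)+d=f(x)$ on this set, so
$h=1$. If $h$ is improper, the same argument gives
$J(a\bar x+b)=\overline{J(x)}$, whose two sides lie in opposite half
planes.
\end{proof}

\begin{lem}\label{small}
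If $\Surf$ is discrete, then $\Lambda$ is discrete.
\end{lem}
\begin{proof}
Suppose nonzero vectors $(b_{k},d_{k})\in\Lambda$ tend to $0$, and let
$x\in P$. For large $k$ the numbers $f(x-b_{k})+d_{k}$ lie in $\A(x)$.
They converge to $f(x)\in\A(x)$, so eventually they equal $f(x)$. Hence
the countably many translates $T+(b_{k},d_{k})$ cover $T$. This is
impossible, since each meets $T$ in a countable set by
Lemma~\ref{rigid}.
\end{proof}

\subsection{Tiling and density}

In this subsection we assume that $\Lambda$ is a lattice, and write
$|\Lambda|$ for its covolume. The point group is an orthogonal group
preserving a lattice, so it has finite order $N$. The tiles fall into $N$
orbits under $\Lambda$, and a bounded set meets only finitely many of
their closures. Let $n$ and $n'$ be the orders of $r$ and $-r$. The
product of the two edge reflections at vertex $1,2,3$ has linear part
$r,-1,-r$ respectively, so these pairs of reflections generate dihedral
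groups $G_{1},G_{2},G_{3}$ of orders $2n,4,2n'$.

\begin{lem}\label{tiling}
The surface $\F$ is triangulated by copies of the closed tiles $g\bar T$,
one for each $g\in G$. Its image $\Surf$ is a closed set with discrete
sections, $G$ is the full isometry group of $\Surf$, and the genus
$\gamma$ of $\F/\Lambda$ satisfies
\begin{equation}\label{genus}
2-2\gamma=N\left(\frac1{2n}+\frac1{2n'}-\frac14\right).
\end{equation}
\end{lem}
\begin{proof}
Take disjoint copies of the closed tiles and, for each of the three edge
reflections $\tau$, glue $g\bar T$ to $g\tau\bar T$ along the
corresponding edge. A cycle of $|G_{i}|$ tiles closes up around each
vertex of type $i$. We obtain a connected surface $M$, with a map $(x,y)$
to $X\times Y$ under which compact sets have compact preimages. Away from
the vertices $x$ is a local coordinate, and $y$ is holomorphic by the
reflection principle. At a vertex over $x_{0}$ a root of $x-x_{0}$ is a
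local coordinate, and $y$ is continuous, hence holomorphic. Assigning to
each point its branch of $f$ gives a nonconstant holomorphic map
$M\to\F$. Compact sets again have compact preimages, so this map is a
branched covering. By Lemma~\ref{rigid}, open tiles with different labels
$g$ have no germ in common. The degree is therefore one, and $M=\F$.

It follows that $\Surf$ is the locally finite union of the closed tiles.
It is closed, and its sections are locally finite because each tile is a
graph. If an isometry $h$ preserves $\Surf$, then the countably many open
tiles cover $hT$ apart from a set of zero area. Some $gT$ thus meets $hT$
in an uncountable set, and $h=g$ by Lemma~\ref{rigid}.

Finally, $\Lambda$ acts freely on $\F$. The quotient has $N$ faces,
$3N/2$ edges and $\sum_{i}N/|G_{i}|$ vertices, which gives \eqref{genus}.
\end{proof}

\begin{defn}
A point $x\in X$ is \emph{ordinary} if it is neither a branch value of
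$\pi_{X}$ nor a crossing point, that is, a point where two different
branches of $f$ take the same value.
\end{defn}

By the identity theorem all but countably many points are ordinary. Over
an ordinary point $x$, the points of $\F$ correspond bijectively to
$\A(x)$.

\begin{lem}\label{density}
Let $x_{0}$ be ordinary and let $B=\{|y|<R\}$. As $R\to\infty$, the
number of points of $\A(x_{0})\cap B$ is $\rho\,\pi R^{2}+O(R^{3/2})$,
where the density is
\begin{equation}\label{rho}
\rho=\frac{N\operatorname{area}(P)}{|\Lambda|}
=\frac{N\sin2\alpha}{4|\Lambda|}.
\end{equation}
\end{lem}
\begin{proof}
Attach to each tile $g\bar T$ the cell $g(0)+V$, where $V$ is a fixed
fundamental parallelepiped of $\Lambda$. The cells cover space $N$ times.
Hence, for a bounded measurable set $W$, the numbers of closed tiles
contained in $W$ and meeting $W$ are both
$N\operatorname{vol}(W)/|\Lambda|$, with an error at most a constant
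times the volume of a neighborhood of $\partial W$ of fixed width.

Let $\nu(x)$ count the points of $\F$ over $x$ with $y\in B$, and let $D$
be the disk of radius $\sqrt R$ about $x_{0}$. A tile contributes at most
$\operatorname{area}(P)$ to $\int_{D}\nu$, with equality if it lies in
$D\times B$. Taking $W=D\times B$, for which the error is $O(R^{5/2})$,
we obtain
\begin{equation}\label{average}
\frac{1}{\operatorname{area}(D)}\int_{D}\nu
=\rho\,\pi R^{2}+O(R^{3/2}).
\end{equation}

For almost every $x\in D$ the segment $I=[x_{0},x]$ contains no branch
value. Each component of $\pi_{X}^{-1}(I)\subset\F$ then maps
homeomorphically onto a relatively open subinterval of $I$. A component
on which $|y|<R$ is compact, so it maps onto all of $I$ and contributes
one to both $\nu(x_{0})$ and $\nu(x)$. A component on which $|y|>R$
contributes to neither. Thus $|\nu(x)-\nu(x_{0})|$ is at most the number
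of components that reach $|y|=R$. A closed tile of $\F$ is a graph over a
convex set, so it meets at most one component. The number in question is
therefore at most the number of closed tiles meeting
$W=I\times\partial B$, which is $O(R^{3/2})$ uniformly in $x$. Together
with \eqref{average} this proves the Lemma.
\end{proof}

\section{Classification of the discrete surfaces}

\subsection{The integrality condition}

We now allow arbitrary real angles in \eqref{vertices}.

\begin{notation}
Put $u=2\cos2\alpha$, $v=2\cos2\beta$, $s=u+v$ and $m=uv$, so that
$-2<v<u<2$. The operator $r+r^{-1}$ is multiplication by $u$ on $X$ and
by $v$ on $Y$. The characteristic polynomial of $r$ on
$X\times Y=\mathbb{R}^{4}$ is
\[
\chi(t)=(t^{2}-ut+1)(t^{2}-vt+1)=t^{4}-st^{3}+(m+2)t^{2}-st+1.
\]
\end{notation}

\begin{lem}\label{integral}
The surface $\Surf$ is discrete if and only if $s$ and $m$ are integers.
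In that case $\Lambda$ is a lattice.
\end{lem}
\begin{proof}
The commutator $r\iota r^{-1}\iota$ is translation by $(r-1)w$, so
$\Lambda$ contains the vectors
\[
e_{k}=r^{k}(r-1)w.
\]
Both coordinates of $w$ are nonzero. A real polynomial $F$ with $F(r)w=0$
must therefore vanish at the four distinct numbers $e^{\pm2i\alpha}$,
$e^{\pm2i\beta}$. It follows that $w,rw,r^{2}w,r^{3}w$ is a real basis.
Since $r-1$ is invertible, so is $e_{0},\dots,e_{3}$.

If $\Surf$ is discrete, then $\Lambda$ is discrete by Lemma~\ref{small},
and hence a lattice. In a basis of $\Lambda$ the matrix of $r$ is
integral, so $s,m\in\Z$.

Conversely, if $s,m\in\Z$, the relation $\chi(r)=0$ shows that
\[
L=\Z w+\Z rw+\Z r^{2}w+\Z r^{3}w
\]
is preserved by $r$ and $r^{-1}$. It is also preserved by $\iota$, hence
by $G^{+}$. Thus $(r-1)L\subset\Lambda\subset L$. So $\Lambda$ is a
lattice, and $\Surf$ is discrete by Lemma~\ref{tiling}.
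\end{proof}

The integer solutions are quickly found. From $(2\pm u)(2\pm v)>0$ and
$(u-v)^{2}>0$ we have
\[
2|s|-3\le m<s^{2}/4 .
\]
Hence $(|s|-2)(|s|-6)>0$, and since $|s|<4$ we must have $|s|\le1$. This
leaves
\begin{equation}\label{seven}
(s,m)=(0,-1),\ (0,-2),\ (0,-3),\ (\pm1,0),\ (\pm1,-1).
\end{equation}
In each case $t^{2}-st+m$ does have two distinct roots $v<u$ in $(-2,2)$.
They give the angles $\alpha=\pi p/n$, $\beta=\pi q/n$ of
Table~\ref{main}, where $n$ is the order of $r$.

\subsection{Lattices and point groups}

\begin{notation}
We write $d_{n}$ for the dihedral group of order $2n$, $A_{2}$, $A_{4}$,
$D_{4}$ for the root lattices, and $Z_{2}$ for the square lattice.
Products of lattices are orthogonal, and each factor is named up to
scale.
\end{notation}

\begin{lem}\label{groups}
Let $\Surf$ be discrete. If $-1\in\langle r\rangle$, then $\Lambda=L$ and
$G/\Lambda\simeq d_{n}$. Otherwise $\Lambda=(r-1)L$ and
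$G/\Lambda\simeq d_{n}\times\{\pm1\}$.
\end{lem}
\begin{proof}
The point group is generated by $\langle r,\sigma\rangle\simeq d_{n}$ and
the central element $-1$, which gives its structure. If
$-1\in\langle r\rangle$, then $G$ contains $\iota\circ(-1)$, the
translation by $w$, so $\Lambda=L$. In any case $(r-1)L$ is normal in
$G^{+}$ and contains the commutator of the two generators. Modulo
$(r-1)L$, every element of $G^{+}$ is therefore $r^{k}$ or $r^{k}\iota$.
If $-1\notin\langle r\rangle$, the only translation among these is the
identity.
\end{proof}

\subsection{The seven surfaces}

\begin{table}[ht]
\centering
{\small\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|c|c||c|c|c|c|c|}
\hline
$(n,p,q)$&$(s,m)$&$G/\Lambda$&$\Lambda$&$\gamma$&$\rho$&sections\\ \hline
$(5,1,2)$&$(-1,-1)$&$d_{10}$&$A_{4}$&$2$&
 $\frac15\sqrt{2+2/\sqrt5}$&q\\
$(6,1,2)$&$(0,-1)$&$d_{6}\times\{\pm1\}$&$A_{2}\times A_{2}$&$2$&
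 $1/\sqrt{27}$&p\\
$(8,1,3)$&$(0,-2)$&$d_{8}$&$D_{4}$&$2$&$1/\sqrt8$&q\\
$(10,1,3)$&$(1,-1)$&$d_{10}$&$A_{4}$&$2$&
 $\frac15\sqrt{2-2/\sqrt5}$&q\\
$(12,1,5)$&$(0,-3)$&$d_{12}$&$A_{2}\times A_{2}$&$3$&$1$&q\\
$(12,2,3)$&$(1,0)$&$d_{12}\times\{\pm1\}$&$A_{2}\times Z_{2}$&$5$&$1$&p\\
$(12,3,4)$&$(-1,0)$&$d_{12}\times\{\pm1\}$&$A_{2}\times Z_{2}$&$5$&
 $2/\sqrt3$&p\\ \hline
\end{tabular}}
\caption{The discrete surfaces. Sections marked p are doubly periodic;
those marked q are quasiperiodic, with no nonzero period.}\label{main}
\end{table}

\begin{thm}[Elser \cite{Elser}]
Conformal maps of right triangles that match the right angles generate,
up to linear transformations, exactly seven nontrivial discrete Riemann
surfaces. All seven are crystallographic. Table~\ref{main} gives their
angles, the point group and lattice of their full isometry group, their
genus modulo this lattice, the density of every ordinary section, and the
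periodicity of their sections.
\end{thm}
\begin{proof}
By Lemma~\ref{integral} and \eqref{seven}, the discrete surfaces are those
listed. By Lemma~\ref{tiling} each has full isometry group $G$ and is
crystallographic.

The element $-1$ lies in $\langle r\rangle$ exactly when $n$ is even and
$p,q$ are both odd. Lemma~\ref{groups} then gives the point groups, since
$d_{5}\times\{\pm1\}\simeq d_{10}$. It also gives a basis of $\Lambda$,
from which the type and covolume are read off in the appendix. The
densities follow from \eqref{rho}. The genera follow from \eqref{genus},
where $n'=10$ for $n=5$, $n'=5$ for $n=10$, and $n'=n$ otherwise.

In the rows marked p, $u$ is an integer. Then $(r+r^{-1}-u)e_{0}$ and its
image under $r$ are vectors of $\Lambda\cap Y$ that are independent over
$\mathbb{R}$, and they are periods of every section. In the other rows
$u$ and $v$ are irrational. The projection of $\Lambda$ to $X$ is then
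dense, being a nonzero group stable under multiplication by $u$ and by
$e^{2i\alpha}$. A period $t$ of one section is consequently a period of
the sections over a dense subset of $X$. Since $\Surf$ is closed and is a
union of tiles, $(0,t)$ preserves $\Surf$, and so lies in $\Lambda$.
Applying $r+r^{-1}$ gives $(0,vt)\in\Lambda$. As $\Lambda$ is discrete
and $v$ is irrational, $t=0$.

It remains to see that the seven surfaces are inequivalent. Conjugation
by a linear transformation either preserves or inverts the linear part
$(a,c)$ of a proper isometry. The subgroup $H=\langle r,-1\rangle$ of
$\C^{*}\times\C^{*}$ is therefore an invariant of the surface. Its
projection to the first factor has order $10,6,8,10,12,6,4$ in the seven
rows. The two rows giving $6$ have $|H|=12$ and $|H|=24$. In the two rows
giving $10$, $H$ has order $10$ and contains $(\zeta,\zeta^{2})$ or
$(\zeta,\zeta^{3})$ respectively, where $\zeta=e^{2\pi i/5}$. These two
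elements together generate a group of order $25$, so the two groups $H$
differ.
\end{proof}

Table~\ref{main} differs from the table in the arXiv version of
\cite{Elser} in three entries. There the point groups of the periodic
surfaces are given as $d_{12}$, $d_{24}$, $d_{24}$. In these rows $n$ is
even and $-1\notin\langle r\rangle$, so the point group
$d_{n}\times\{\pm1\}$ has no element of order $2n$ and is not $d_{2n}$.
The two groups have the same order, and no other entry is affected.

\appendix
\section{Appendix: the lattices}

The index of $(r-1)L$ in $L$ is $\chi(1)=4-2s+m$, which equals $1$ for
$(10,1,3)$ and $(12,1,5)$. By Lemma~\ref{groups}, $\Lambda$ therefore has
the basis $b_{k}=e_{k}$, $0\le k\le3$, in every row but $(8,1,3)$, where
we take $b_{k}=r^{k}w$. The inner product $b_{j}\cdot b_{k}=c_{|j-k|}$ is
given by
\begin{align*}
e_{0}\cdot e_{k}&=(4-u^{2})\cos2k\alpha+(4-v^{2})\cos2k\beta,\\
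w\cdot r^{k}w&=(2+u)\cos2k\alpha+(2+v)\cos2k\beta.
\end{align*}
For the first five surfaces, the basis of $\Lambda$ shown below has Gram
matrix $\kappa$ times the Cartan matrix of the stated type. The Cartan
determinants of $A_{4}$, $D_{4}$, $A_{2}\times A_{2}$ are $5$, $4$, $9$,
and $|\Lambda|$ is $\kappa^{2}$ times the square root of this number.

\begin{center}
{\small\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
$(n,p,q)$&$c_{0},c_{1},c_{2},c_{3}$&basis&type&$\kappa$&$|\Lambda|$\\
\hline
$(5,1,2)$&$5,0,-\frac52,-\frac52$&$b_{2},b_{0},b_{3},b_{1}$&
 $A_{4}$&$\frac52$&$\frac{25}{4}\sqrt5$\\
$(6,1,2)$&$6,0,-3,0$&$b_{0},b_{2},b_{1},b_{3}$&
 $A_{2}\times A_{2}$&$3$&$27$\\
$(8,1,3)$&$4,2,0,-2$&$b_{0},-b_{1},b_{2},b_{1}-b_{0}-b_{3}$&
 $D_{4}$&$2$&$8$\\
$(10,1,3)$&$5,0,-\frac52,\frac52$&$b_{2},b_{0},-b_{3},-b_{1}$&
 $A_{4}$&$\frac52$&$\frac{25}{4}\sqrt5$\\
$(12,1,5)$&$2,0,1,0$&$b_{0},-b_{2},b_{1},-b_{3}$&
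 $A_{2}\times A_{2}$&$1$&$3$\\ \hline
\end{tabular}}
\end{center}

For $(12,2,3)$ and $(12,3,4)$ we have $(u,v)=(1,0)$ and $(0,-1)$, so
$r+r^{-1}$ is, up to sign, the projection onto $X$ or $Y$. Thus
$\Lambda=\Z[r]e_{0}$ is the product of its two projections. One is a
hexagonal lattice with minimal squared length $3$, and the other is a
square lattice with minimal squared length $4$. Hence
$\Lambda\simeq A_{2}\times Z_{2}$ and
$|\Lambda|=\frac{3\sqrt3}{2}\cdot4=6\sqrt3$.

\end{document}
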